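\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\lF}{\underline{F}}
\newcommand{\uF}{\overline{F}}
\newcommand{\pb}{[\underline{F},\overline{F}]}
\newcommand{\Bel}{\mathit{Bel}}
\newcommand{\Pl}{\mathit{Pl}}

\begin{document}

\title[Generalized p-boxes as random sets]{Generalized p-boxes as random sets: a proof by interval covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized p-box bounds the probabilities of a chain of nested events. Destercke, Dubois and Chojnacki showed that its credal set is always that of a random set. In this paper, we derive their result from a single inclusion between intervals. Each element of the space receives a subinterval of the unit interval, and the plausibility of an event is the length covered by the intervals of its elements. The proof takes a few lines, and involves no optimization, case analysis or quantile function. The mass assignment, the lower probabilities of all events and the representation by two possibility distributions follow as consequences.
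\end{abstract}

\maketitle

\section{Introduction}

When information is too poor to single out one probability distribution, it can be described by a set of distributions~\cite{Walley91}. Arbitrary sets are hard to assess and to compute with, so applications rely on restricted models. Two of the most common are p-boxes~\cite{Ferson03}, which are easy to elicit, and random sets~\cite{Dempster67,Shafer76}, which are easy to simulate. It is therefore useful to pass from the first to the second without losing information.

Destercke, Dubois and Chojnacki~\cite{DDC1} extended p-boxes to arbitrary finite spaces. Their main result is that this passage remains possible: every generalized p-box has the same credal set as some belief function. They prove it by minimizing the probability of each event over the credal set, and by matching the minimum with the output of an algorithm.

Our purpose is to give a simpler proof. We keep their random set, but describe it by the thresholds at which each element belongs to it, instead of listing its focal sets. The plausibility of any event is then the length of a union of intervals. Since such a length can only grow when the intervals are enlarged, one comparison handles all events together.

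Section~\ref{sec:background} fixes notation and discusses earlier proofs. Section~\ref{sec:pbox} states and proves the result, then draws its consequences. Spaces are finite throughout, as in~\cite{DDC1}, and no earlier result is used in the proofs. One computation, not needed for the main result, is left to the appendix.

\section{Representation tools and earlier results}
\label{sec:background}

\subsection{Basic notions}

Let $X$ be a finite non-empty set. A \emph{credal set} is a closed convex set of probability measures on $X$. We write $\lambda$ for the Lebesgue measure on $(0,1]$, and apply it only to finite unions of intervals. An interval $(a,b]$ is empty when $a\geq b$.

A \emph{random set} is a measurable mapping $\Gamma$ from a probability space, here $((0,1],\lambda)$, to the non-empty subsets of $X$. Its \emph{mass assignment} is $m(E)=\lambda\{t \mid \Gamma(t)=E\}$, and the sets of positive mass are called \emph{focal}. Its \emph{belief} and \emph{plausibility} functions are
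\[
\Bel(B)=\lambda\{t \mid \Gamma(t)\subseteq B\},\qquad
\Pl(B)=\lambda\{t \mid \Gamma(t)\cap B\neq\emptyset\}.
\]
As $\Pl(B)=1-\Bel(B^c)$, its credal set can be written in two ways:
\[
\cP_{\Bel}=\{P \mid \forall B,\ P(B)\geq \Bel(B)\}=\{P \mid \forall B,\ P(B)\leq \Pl(B)\}.
\]

A \emph{possibility distribution} is a mapping $\pi:X\to[0,1]$ with maximum $1$. It defines $\Pi(B)=\max_{x\in B}\pi(x)$, with $\Pi(\emptyset)=0$, and the credal set $\cP_\pi=\{P \mid \forall B,\ P(B)\leq\Pi(B)\}$.

\subsection{Earlier connections between p-boxes and random sets}
\label{sec:earlier}

Two lines of argument are available.

\textbf{Computing the lower envelope.}
Kriegler and Held~\cite{KH05} showed that the lower envelope of a discrete p-box on the real line is a belief function. For generalized p-boxes, the proof in~\cite{DDC1} splits an event into runs of consecutive elements and builds probability measures that attain a lower bound. It needs two cases for one run and four cases for two runs, and then extends the argument to more runs. Troffaes and Destercke~\cite{TD11} work on arbitrary totally preordered spaces and treat any finite number of runs with one extremal distribution function. On this route, the envelope must first be computed and then be recognized as a belief function.

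\textbf{Inverting the distribution functions.}
The shortest argument we know of rests on the classical inverse transform method. The generalized inverses of the two bounds are the endpoints of a random interval (see~\cite{Ferson03} for this construction). The quantile function of a probability measure in the p-box lies between these endpoints, and has that measure as its law. The measure is thus the law of a selection of the random interval, and so dominates its belief function~\cite{Dempster67,MCG03}. With a preorder, ties must also be broken before quantiles can be defined.

Closely related facts are known in other fields. Galichon and Henry~\cite{GH11} show that half-lines determine the core of a random interval with monotone endpoints. Bonin, de Mier and Noy~\cite{BMN03} identify the lattice paths between two given paths with the transversals of a family of intervals.

Our proof descends from the second line of argument. It uses the same cutting of $(0,1]$ into pieces as the inverse transform method, but only adds up the lengths of the pieces. This removes the three generalized inverses, the selection, the identification of its law and the breaking of ties. Neither the cutting nor the random set is new: the latter is obtained by thresholding in~\cite{DDC1,DDC2}. What we contribute is the argument through Equation~\eqref{eq:cover} below.

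\section{Generalized p-boxes}
\label{sec:pbox}

\subsection{Definition and notation}

\begin{defn}[\cite{DDC1}]
A \emph{generalized p-box} $\pb$ on $X$ consists of two mappings $\lF,\uF:X\to[0,1]$ such that
\begin{itemize}
\item $\lF\leq\uF$, and $\lF(x)=\uF(x)=1$ for some $x\in X$;
\item $\lF$ and $\uF$ are comonotonic: $\lF(x)<\lF(y)$ implies $\uF(x)\leq\uF(y)$.
\end{itemize}
\end{defn}

Write $x\preceq y$ when $\lF(x)\leq\lF(y)$ and $\uF(x)\leq\uF(y)$. By comonotonicity, this preorder is complete. Let $G_1,\ldots,G_n$ be its equivalence classes in increasing order, and let $\alpha_i$ and $\beta_i$ be the values of $\lF$ and $\uF$ on $G_i$. Put $A_i=G_1\cup\dots\cup G_i$, with $A_0=\emptyset$ and $\alpha_0=\beta_0=0$. Then
\begin{equation}\label{eq:mono}
\alpha_0\leq\dots\leq\alpha_n=1,\qquad \beta_0\leq\dots\leq\beta_n=1,\qquad \alpha_i\leq\beta_i,
\end{equation}
and the credal set of the generalized p-box is, by definition,
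\[
\cP_{\pb}=\{P \mid \alpha_i\leq P(A_i)\leq\beta_i \text{ for } i=0,\ldots,n\}.
\]
Only~\eqref{eq:mono} is used from now on. The results therefore also hold for bounds satisfying~\eqref{eq:mono} on any prescribed chain of nested sets, and in particular for ordinary p-boxes on a finite part of the real line.

\subsection{Connection with random sets}
\label{sec:main}

The following is the main result of~\cite{DDC1}.

\begin{prop}\label{prop:main}
For every generalized p-box $\pb$ on $X$, there is a belief function $\Bel$ such that $\cP_{\pb}=\cP_{\Bel}$.
\end{prop}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:main}}]
Give each element of $G_i$ the interval $J_i=(\alpha_{i-1},\beta_i]$, and let $\Gamma(t)$ be the set of elements whose interval contains $t$. The intervals $J_i\supseteq(\beta_{i-1},\beta_i]$ cover $(0,1]$, so $\Gamma(t)$ is never empty and $\Gamma$ is a random set. By the definition of plausibility,
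\begin{equation}\label{eq:cover}
\Pl(B)=\lambda\Big(\bigcup_{i:\,G_i\cap B\neq\emptyset}J_i\Big)\qquad\text{for all } B\subseteq X.
\end{equation}

Let $P\in\cP_{\pb}$. The intervals $(P(A_{i-1}),P(A_i)]$ are pairwise disjoint, and the $i$th one has length $P(G_i)$ and lies in $J_i$. Hence, for every $B$,
\[
P(B)\leq\sum_{i:\,G_i\cap B\neq\emptyset}P(G_i)\leq\lambda\Big(\bigcup_{i:\,G_i\cap B\neq\emptyset}J_i\Big)=\Pl(B).
\]

Conversely, let $P\leq\Pl$. We have $J_k\subseteq(0,\beta_i]$ for $k\leq i$, and $J_k\subseteq(\alpha_i,1]$ for $k>i$. So~\eqref{eq:cover} gives $P(A_i)\leq\beta_i$ and $P(A_i^c)\leq1-\alpha_i$, that is, $P\in\cP_{\pb}$.
\end{proof}

\begin{exmp}\label{ex:one}
Take the running example of~\cite{DDC1}, where $X=\{x_1,\ldots,x_6\}$:
\[
\begin{array}{c@{\qquad}cccc}
i & 1 & 2 & 3 & 4\\ \hline
G_i & \{x_1,x_2\} & \{x_3\} & \{x_4,x_5\} & \{x_6\}\\
\alpha_i & 0 & 0.2 & 0.5 & 1\\
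\beta_i & 0.3 & 0.7 & 0.9 & 1\\
J_i & (0,0.3] & (0,0.7] & (0.2,0.9] & (0.5,1]\\ \hline
\end{array}
\]
Plausibilities are read from the last row. For instance,
\[
\Pl(\{x_1,x_6\})=\lambda(J_1\cup J_4)=0.8,\qquad \Pl(\{x_1,x_4\})=\lambda(J_1\cup J_3)=0.9.
\]
\end{exmp}

\subsection{Masses and lower probabilities}

The proof in~\cite{DDC1} also yields explicit formulas. We did not need them above, but they are easily recovered. Call \emph{run} of an event $B$ a maximal set $\{i,\ldots,j\}$ of consecutive indices such that $G_i\cup\dots\cup G_j\subseteq B$.

\begin{prop}\label{prop:formulas}
The focal sets of $\Gamma$ are unions of consecutive classes. For $1\leq i\leq j\leq n$,
\begin{equation}\label{eq:mass}
m(G_i\cup\dots\cup G_j)=\max\big(0,\ \min(\alpha_j,\beta_i)-\max(\alpha_{j-1},\beta_{i-1})\big).
\end{equation}
Moreover, for every $B\subseteq X$,
\begin{equation}\label{eq:lower}
\min_{P\in\cP_{\pb}}P(B)=\Bel(B)=\sum_{\{i,\ldots,j\}\text{ run of }B}\max(0,\alpha_j-\beta_{i-1}).
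\end{equation}
\end{prop}

The proof is in the appendix. Equation~\eqref{eq:mass} is the mass assignment of~\cite{DDC1}, so the two random sets coincide. Applied to $A_i$ and $A_i^c$, Equation~\eqref{eq:lower} shows that the bounds $\alpha_i$ and $\beta_i$ are attained.

\begin{exmp}
In Example~\ref{ex:one}, the endpoints of the intervals cut $(0,1]$ at $0.2$, $0.3$, $0.5$, $0.7$ and $0.9$. On the six pieces, $\Gamma$ successively equals
\[
A_2,\quad A_3,\quad A_3\setminus A_1,\quad X\setminus A_1,\quad X\setminus A_2,\quad X\setminus A_3,
\]
with masses $0.2$, $0.1$, $0.2$, $0.2$, $0.2$ and $0.1$. The event $\{x_2,\ldots,x_5\}$ has the single run $\{2,3\}$. Its lower probability is $\alpha_3-\beta_1=0.2$, which is indeed $1-\Pl(\{x_1,x_6\})$.
\end{exmp}

\subsection{Connection with possibility distributions}

The representation by two possibility distributions~\cite{DDC1,TMD13} amounts to keeping one endpoint of each interval. For $x\in G_i$, let
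\[
\pi^+(x)=\beta_i,\qquad \pi^-(x)=1-\alpha_{i-1}.
\]
These mappings equal $1$ on $G_n$ and on $G_1$ respectively, so both are possibility distributions.\footnote{The arXiv version of~\cite{DDC1} uses the largest $\alpha_j$ strictly below $\alpha_i$ in place of $\alpha_{i-1}$. The difference matters when $\lF$ takes the same value on two classes. For $\alpha=(0.5,0.5,1)$ and $\beta=(0.6,0.8,1)$ on three points, that choice would admit the distribution $(0,0.5,0.5)$, which violates $P(A_1)\geq0.5$.}

\begin{prop}\label{prop:poss}
$\cP_{\pb}=\cP_{\pi^+}\cap\cP_{\pi^-}$.
\end{prop}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:poss}}]
The union in~\eqref{eq:cover} lies both in $(0,\Pi^+(B)]$ and in $(1-\Pi^-(B),1]$. Thus $\Pl\leq\min(\Pi^+,\Pi^-)$, and Proposition~\ref{prop:main} gives one inclusion. The other follows from $\Pi^+(A_i)=\beta_i$ and $\Pi^-(A_i^c)=1-\alpha_i$.
\end{proof}

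\section{Conclusion}

The constraints of a generalized p-box say that each interval $(P(A_{i-1}),P(A_i)]$ fits inside the fixed interval $(\alpha_{i-1},\beta_i]$. Comparing lengths turns these inclusions into the inequality $P\leq\Pl$ on all events, and the converse only requires looking at the nested sets and their complements. The random set representation is thus obtained without knowing the focal sets or the lower envelope. These, and the two possibility distributions, can afterwards be read from the same intervals.

\section*{Appendix}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:formulas}}]
For $t\in(0,1]$, let $l(t)$ be the least $k$ with $\beta_k\geq t$, and $r(t)$ the least $k$ with $\alpha_k\geq t$. By~\eqref{eq:mono}, we have $1\leq l(t)\leq r(t)\leq n$, and $t\in J_k$ exactly when $l(t)\leq k\leq r(t)$. Hence
\[
\Gamma(t)=G_{l(t)}\cup\dots\cup G_{r(t)}.
\]
This set equals $G_i\cup\dots\cup G_j$ exactly when $t\in(\beta_{i-1},\beta_i]\cap(\alpha_{j-1},\alpha_j]$, which proves~\eqref{eq:mass}.

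Next, $\Gamma(t)\subseteq B$ exactly when $\{l(t),\ldots,r(t)\}$ lies in a run of $B$, and this run is then unique. It lies in the run $\{i,\ldots,j\}$ exactly when $\beta_{i-1}<t\leq\alpha_j$. Adding the lengths of these disjoint intervals gives the second equality in~\eqref{eq:lower}.

For the first equality, Proposition~\ref{prop:main} gives $P(B)\geq\Bel(B)$ on $\cP_{\pb}$. The bound is attained by the usual allocation of masses~\cite{Dempster67}. Choose a point $s(E)$ in each focal set $E$, outside $B$ whenever $E\not\subseteq B$, and define
\[
P(C)=\sum_{E:\,s(E)\in C}m(E).
\]
Since $E\subseteq C$ implies $s(E)\in C$, we have $P\in\cP_{\Bel}=\cP_{\pb}$. Since $s(E)\in B$ exactly when $E\subseteq B$, we have $P(B)=\Bel(B)$.
\end{proof}

\end{document}
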